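# Maximum minimal blocking sets: faster algorithms beyond treewidth, and matching lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo, Bougeret, Campos and Sau compute the largest size of a minimal set meeting all maximum independent sets in time $2^{O(2^t)}n^{O(1)}$ on graphs of treewidth $t$. We prove the same bound for the more general parameter Boolean-width, and hence for clique-width. We reduce the base of the double exponential to $9$ for treewidth, and obtain base $3$ for pathwidth and linear Boolean-width. For every fixed solution size, we reduce the dependence on treewidth to $2^t$. We also show that time $2^{o(2^t)}n^{O(1)}$ is impossible unless FPT = W[1], and that the base $3$ for linear Boolean-width is optimal under the primal pathwidth SETH.

## 1. Introduction

Let $G$ be a graph on $n\ge1$ vertices, and let $\mathcal M(G)$ be its family of maximum independent sets. A *blocking set* is a vertex set meeting every member of $\mathcal M(G)$. Write $\operatorname{mmbs}(G)$ for the largest size of an inclusion-wise minimal blocking set. The problem MMBS asks whether $\operatorname{mmbs}(G)\ge\beta$. This parameter is central to structural kernelization of Vertex Cover [6, 7].

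Logarithms are binary. For $A\subseteq V(G)$, put
$$\nu(A)=|\{N(S)\setminus A:S\subseteq A\}|.$$
A *decomposition tree* is a rooted binary tree whose leaves are the vertices of $G$. Let $V_x$ be the set of leaves below a node $x$. The *Boolean-width* of the tree is the real number $\max_x\log\nu(V_x)$ [4]. Its *rank-width* is the largest $\mathbb F_2$-rank of the adjacency matrix between some $V_x$ and its complement. For a vertex order, the same definitions applied to prefixes give the *linear* widths.

The Boolean-width of a graph is at most its treewidth plus one [5], and at most its clique-width [4]. It can be constant when the treewidth is $n-1$. Throughout, decompositions are supplied with the input.

### Previous results

The main theorem of Araújo, Bougeret, Campos and Sau [1] solves MMBS in time $2^{O(2^t)}n^{O(1)}$ for treewidth $t$. Its tables are indexed, among other things, by three families of subsets of a bag. These alone allow $64^{2^t}$ indices, and each entry at a join node requires a further double-exponential enumeration.

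Gima's recent meta-theorem for logic with optimality predicates [2] implies that MMBS is solvable in time $g(k)n^2$ for clique-width $k$. Its statement says only that $g$ is computable.

I know of no earlier improvement of the running time in [1], no explicit bound for clique-width, Boolean-width or rank-width, and no double-exponential lower bound for MMBS.

### New results

**Theorem 1.** The value $\operatorname{mmbs}(G)$ can be computed within the following times.

- **(a)** For treewidth $t$: time $9^{2^t}2^{O(t)}n^{O(1)}$, and also linear time $2^{O(2^t)}n$.
- **(b)** For Boolean-width or clique-width $w$: time $8^{2^w}2^{O(w)}n^{O(1)}$.
- **(c)** For linear Boolean-width or pathwidth $w$: time $3^{2^w}2^{O(w)}n^{O(1)}$.
- **(d)** For rank-width $\rho$: time $2^{O(2^{\rho^2/4})}n^{O(1)}$.

In kernelization, the relevant case is that of constant $\beta$. There one exponential disappears.

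**Theorem 2.** Given a tree decomposition of width $t$, one can decide whether $\operatorname{mmbs}(G)\ge\beta$ in time $2^t n^{O(\beta)}$.

The lower bounds come from an unconditional reduction that compresses width exponentially.

**Theorem 3.** Given an instance of Dominating Set with a path decomposition of width $p$, one can construct in polynomial time an equivalent MMBS instance with any one of the following:

- **(a)** a vertex order of Boolean-width at most $\log(p+14)$;
- **(b)** a path decomposition of width at most $\log(p+2)+9$;
- **(c)** a vertex order of rank-width at most $2\sqrt{\log(p+2)}+9$.

Recent preprints claim to refute the Exponential Time Hypothesis (see [16, 17]), so we do not assume it. Following Molter [15], we use FPT ≠ W[1]. Little-$o$ is effective: $o(s)$ means at most $s/g(s)$ for a computable, nondecreasing, unbounded $g$. The *primal pathwidth SETH* [9] says that, for every $\varepsilon>0$, SAT on formulas $\varphi$ of primal pathwidth $p$ has no $(2-\varepsilon)^p|\varphi|^{O(1)}$ algorithm.

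**Corollary 4.** Let $\varepsilon>0$.

1. Unless FPT = W[1], MMBS has no $2^{o(2^w)}n^{O(1)}$ algorithm, where $w$ is pathwidth, treewidth, clique-width or Boolean-width.
2. Unless FPT = W[1], MMBS has no $2^{2^{(1/4-\varepsilon)\rho^2}}n^{O(1)}$ algorithm for rank-width $\rho$.
3. A $(3-\varepsilon)^{2^w}n^{O(1)}$ algorithm for linear Boolean-width $w$ would refute the primal pathwidth SETH.
4. For pathwidth $p$, MMBS has a $2^{o(2^p)}n^{O(1)}$ algorithm if and only if Dominating Set has a $2^{o(p)}n^{O(1)}$ algorithm.

Double-exponential lower bounds usually determine the top exponent up to a constant factor. Item 1 determines it up to an additive constant.

Finally, [1] proposes proving that MMBS is not expressible in monadic second-order logic. Section 7 shows that it is expressible when quantification over edge sets is allowed.

## 2. Automata for maximum independent sets

An *automaton* on a ground set $V$ is a rooted tree with at most two children per node, together with the following data.

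- Each node $x$ has a set $Q_x$ of *states*. The root and the leaves have one state each.
- A binary node $x$ with children $y,z$ has a set of *rules* $\Delta_x\subseteq Q_y\times Q_z\times Q_x$.
- A unary node $x$ with child $y$ has two sets of rules $\Delta_x^0,\Delta_x^1\subseteq Q_y\times Q_x$. A pair in both sets counts as two rules.
- Each element of $V$ is *read* at exactly one unary node. A node reads at most one element, and $\Delta_x^1=\emptyset$ if it reads none.

The *width* is $\max_x|Q_x|$. A binary node is *diagonal* if $Q_y=Q_z=Q_x$ and its rules are exactly the triples $(s,s,s)$.

A *partial run at $x$* chooses a state at each node of the subtree of $x$, and a rule agreeing with these states at each of its non-leaf nodes. Its *output* is the set of elements read where a rule from $\Delta^1$ is chosen. A *run* is a partial run at the root. The automaton *generates* the family of outputs of its runs.

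**Lemma 5.** An automaton generating $\mathcal M(G)$ can be constructed:

1. from a tree decomposition of width $t$ with $O(n)$ bags, in time $2^{O(t)}n$, with width at most $2^{t+1}$ and all binary nodes diagonal;
2. from a decomposition tree of Boolean-width $w$, in time $2^{O(w)}n^{O(1)}$, with width at most $2^w$;
3. from a vertex order of Boolean-width $w$, with the bounds of item 2 and no binary nodes.

*Proof.* We first generate all independent sets, using the standard dynamic programs.

(1) Make the decomposition nice, with empty root and leaf bags. The states are the independent subsets of the bag. A node introducing $v$ has the rules $(Z\setminus\{v\},Z)\in\Delta^0$. A node forgetting $v$ reads $v$. Its rule $(Z,Z\setminus\{v\})$ belongs to $\Delta^1$ if $v\in Z$, and to $\Delta^0$ otherwise. Join nodes are diagonal.

(2) The states at $x$ are the sets $N(S)\setminus V_x$ for independent $S\subseteq V_x$. A leaf $v$ becomes a unary node reading $v$, placed above a new leaf. It has a $\Delta^0$-rule leading to $\emptyset$ and a $\Delta^1$-rule leading to $N(v)$.

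Let $x$ have children $y,z$, and let independent sets $S_y\subseteq V_y$ and $S_z\subseteq V_z$ have states $s_y,s_z$. Then
$$S_y\cup S_z\text{ is independent}\iff s_y\cap S_z=\emptyset\iff s_z\cap S_y=\emptyset.$$
This condition is therefore unchanged when either set is replaced by one with the same state. When it holds, include the rule $(s_y,s_z,(s_y\cup s_z)\setminus V_x)$. The rules are computed bottom-up by storing one representative per state.

(3) Use the same states for the prefixes $V_i=\{v_1,\dots,v_i\}$. Node $i$ reads $v_i$. It has the $\Delta^0$-rules $(s,s\setminus\{v_i\})$ and, for $v_i\notin s$, the $\Delta^1$-rules $(s,(s\cup N(v_i))\setminus V_i)$.

We now retain only optimal transitions, an idea also used in [1, 2, 3]. Compute bottom-up the largest output size $f_x(s)$ of a partial run at $x$ ending in $s$. Call a rule *tight* if the value of its parent state equals the sum of the values of its child states, plus one for a $\Delta^1$-rule. By induction, a partial run ending in $s$ has output size $f_x(s)$ exactly when all its rules are tight. Delete all other rules. No rule of a diagonal node is deleted. ∎

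## 3. Minimal hitting sets of an automaton

A hitting set $B$ of a family is minimal exactly when every $v\in B$ has a *private* member $F$ of the family, meaning $F\cap B=\{v\}$. We make this condition local by recording reachability from both sides of each cut.

**Proposition 6.** Consider an automaton of width $\lambda\ge2$ with $\kappa$ nodes. The largest size of a minimal hitting set of its family can be computed in time $8^\lambda\lambda^{O(1)}\kappa$. If all binary nodes are diagonal, it can be computed in time $3^\lambda(\lambda\kappa)^{O(1)}$.

*Proof.* Consider a set $B\subseteq V$ and sets $U_x,W_x\subseteq Q_x$ subject to five constraints.

**(L1)** At each leaf, $U_x=Q_x$. At the root, $W_x=Q_x$.

**(L2)** At a unary node $x$ with child $y$, let $D=\Delta_x^0$ if $x$ reads an element of $B$, and let $D=\Delta_x^0\cup\Delta_x^1$ otherwise. Then $U_x=D(U_y)$ and $W_y=D^{-1}(W_x)$, the image and preimage under $D$.

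**(L3)** At a binary node $x$ with children $y,z$,
$$\begin{aligned}
U_x&=\{s:\Delta_x\cap(U_y\times U_z\times\{s\})\ne\emptyset\},\\
W_y&=\{s:\Delta_x\cap(\{s\}\times U_z\times W_x)\ne\emptyset\},\\
W_z&=\{s:\Delta_x\cap(U_y\times\{s\}\times W_x)\ne\emptyset\}.
\end{aligned}$$

**(L4)** At every node, $U_x\cap W_x=\emptyset$.

**(L5)** If $x$ reads an element of $B$ and has child $y$, then $\Delta_x^1\cap(U_y\times W_x)\ne\emptyset$.

For fixed $B$, constraints (L1)–(L3) have a unique solution: compute $U$ bottom-up and then $W$ top-down. By induction, $U_x$ consists of the states reached by a partial run at $x$ whose output avoids $B$. Likewise, $W_x$ consists of the states that can be completed outside the subtree of $x$ without outputting an element of $B$ there.

Hence (L4) says that $B$ meets the output of every run. At the node reading $v\in B$, (L5) says that some output meets $B$ exactly in $v$. So the constraints are satisfiable precisely when $B$ is a minimal hitting set.

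For disjoint $U,W\subseteq Q_x$, consider all assignments in the subtree of $x$ that satisfy its constraints, apart from the root condition, and have $(U_x,W_x)=(U,W)$. Let $T_x(U,W)$ be the largest number of elements put into $B$ by such an assignment, or $-\infty$ if there is none. Each table has at most $3^\lambda$ entries. At a leaf the only finite entry is $T_x(Q_x,\emptyset)=0$. The answer is $T_x(\emptyset,Q_x)$ at the root.

Every constraint involves only a node and its children. Thus $T_x$ is obtained by maximizing the sum of the child entries over locally valid choices, adding one if $x$ reads an element placed in $B$.

*Binary nodes.* Enumerate the at most $8^\lambda$ triples $(U_y,U_z,W_x)$. They determine the other three sets through (L3).

*Unary nodes.* Fix whether an element is put into $B$ at $x$. If so, also fix a rule $(s,s')\in\Delta_x^1$ witnessing (L5). There are $O(\lambda^2)$ cases, and each fixes $D$.

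Scan the entries $(U_y,W_y)$ of $T_y$, requiring $s\in U_y$ if a witness was fixed. Store the largest value under the key $(D(U_y),W_y)$ in a dictionary. Then scan the disjoint pairs $(U_x,W_x)$, requiring $s'\in W_x$ if a witness was fixed, and look up the key $(U_x,D^{-1}(W_x))$. This takes time $3^\lambda\lambda^{O(1)}$, and the first claim follows.

*Diagonal nodes.* Encode a disjoint pair $(U,W)$ as a word in $\{\mathsf u,\mathsf w,\mathsf o\}^{Q_x}$, where $\mathsf o$ means “in neither set”. Replace each child entry $a$ by the monomial $\xi^a\in\mathbb Z[\xi]$, with $\xi^{-\infty}=0$.

The constraints now act separately on each state. Of its eight possible membership patterns in $U_y,U_z,W_x$, only membership in all three is forbidden. With $f,g$ denoting the children and $h$ the parent, the other seven patterns give the bilinear map
$$\begin{aligned}
h_{\mathsf u}&=f_{\mathsf u}g_{\mathsf u},\\
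h_{\mathsf o}&=f_{\mathsf u}g_{\mathsf o}+f_{\mathsf o}g_{\mathsf u}+f_{\mathsf o}g_{\mathsf o},\\
h_{\mathsf w}&=f_{\mathsf u}g_{\mathsf w}+f_{\mathsf w}g_{\mathsf u}+f_{\mathsf o}g_{\mathsf o}.
\end{aligned}$$
Apply its $|Q_x|$-fold tensor power to the child tables. All coefficients are nonnegative, so the degrees of the resulting polynomials are the entries of $T_x$.

To evaluate this quickly we change basis, in the spirit of [13]. Put
$$f_0=f_{\mathsf u},\qquad f_1=f_{\mathsf w}-f_{\mathsf o},\qquad f_*=f_{\mathsf u}+f_{\mathsf o},$$
and likewise for $g$ and $h$. The map becomes
$$h_0=f_0g_0,\qquad h_1=f_0g_1+f_1g_0,\qquad h_*=f_*g_*.$$
The change of basis is invertible over $\mathbb Z$. Applied one coordinate at a time, it and its inverse cost $O(\lambda3^\lambda)$ ring operations.

For each fixed set of coordinates marked $*$, what remains is a subset convolution on the other coordinates. On $j$ coordinates, subset convolution takes $O((j+1)^2\,2^j)$ ring operations [12]. The total is therefore
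$$O\Bigl(\lambda^2\sum_j\binom\lambda j2^j\Bigr)=O(\lambda^2\,3^\lambda).$$
All polynomials have degree $O(\kappa)$ and coefficients of $O(\lambda)$ bits. The second claim follows. ∎

**Proof of Theorem 1.** Lemma 5 and Proposition 6 give (a) and the Boolean-width claims in (b) and (c). The rest follows from three standard observations.

- A clique-width expression with $w$ labels gives a decomposition tree in which each $V_x$ splits into at most $w$ classes with equal outside neighbourhoods. Hence $\nu(V_x)\le2^w$.
- Order the vertices of a path decomposition of width $w$ by their first bags. At most $w$ vertices of any prefix $A$ have outside neighbours. Hence $\nu(A)\le2^w$.
- The set $N(S)\setminus A$ is determined by the span of the rows of $S$ in the cut matrix. For a cut of rank $\rho$, counting subspaces gives $\nu(A)\le\sum_{j=0}^\rho4\cdot2^{j(\rho-j)}=O(2^{\rho^2/4})$. ∎

In (a) the decomposition need not be supplied, since it can be found in time $2^{O(t^3)}n$ [14].

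## 4. Small thresholds: proof of Theorem 2

Use the automaton of Lemma 5(1). It has at most $2^{t+1}$ rules per node and can be built in time $2^tn^{O(1)}$. Consider only states that occur in a run; a top-down pass finds them.

Let $Z$ be such a state at a node $x$ with bag $X$. Let $F_x$ be the set of vertices forgotten in the subtree of $x$, and put $G_{x,Z}=G[F_x\setminus N(Z)]$. The partial runs at $x$ ending in $Z$ output exactly $\mathcal M(G_{x,Z})$.

**Claim.** Every minimal blocking set $B$ of $G_{x,Z}$ is contained in a minimal blocking set of $G$.

Put $D=(X\setminus Z)\cup N(Z)$. Since $Z$ occurs in a run, some maximum independent set of $G$ avoids $D$. So $\mathcal M(G-D)$ consists of the members of $\mathcal M(G)$ avoiding $D$. The graph $G_{x,Z}$ is a union of components of $G-D$, and hence $B$ is a minimal blocking set of $G-D$.

It follows that $B\cup D$ blocks $G$, whereas $(B\setminus\{v\})\cup D$ does not, for any $v\in B$. Every minimal blocking subset of $B\cup D$ therefore contains $B$. This proves the claim.

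Now list the minimal blocking sets of all graphs $G_{x,Z}$, bottom-up.

- At a leaf the family is $\{\emptyset\}$, so the list is empty.
- At an introduce node, copy the appropriate child list.
- At a join node the graph is a disjoint union, so take the union of the two child lists.
- At a node forgetting $v$, at most two rules lead to $Z$. A $\Delta^0$-rule contributes its child list. A $\Delta^1$-rule adds $v$ to every output, so it contributes its child list together with the set $\{v\}$. If both rules are present, take the inclusion-minimal pairwise unions of the two contributions.

Answer yes as soon as a list contains a set of size at least $\beta$. This is correct by the claim. Until then, every list has $n^{O(\beta)}$ members, so each new list takes time $n^{O(\beta)}$. If no large set appears, answer no, since the root list contains all minimal blocking sets of $G$. There are $2^tn^{O(1)}$ lists. ∎

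## 5. The reduction: proof of Theorem 3

Let the input ask whether $H_0$ has a dominating set of size at most $d$. Put $\eta=|E(H_0)|$ and $q=p+2$. After removing isolated vertices, adjusting $d$ and handling trivial cases, we may assume that $H_0$ has no isolated vertex, $\eta\ge2$, and $d\le|V(H_0)|$.

We construct a subdivision $H$ of $H_0$, and then a graph $G_0$ of small width with $V(H)\subseteq V(G_0)$ such that
$$\{I\cap V(H):I\in\mathcal M(G_0)\}=E(H).\tag{1}$$
Finally, we amplify the contribution of $V(H)$ to the size of a blocking set.

### 5.1 Subdivision

Obtain $H$ by replacing every edge $uv$ of $H_0$ with a path $u,a,b,c,v$. Put $\theta=|V(H)|-d-\eta$, so that $\theta\ge2\eta\ge4$.

**Lemma 7.** If $(H_0,d)$ is a yes-instance, then $H$ has an independent dominating set of size at most $d+\eta$. If $H$ has any dominating set of size at most $d+\eta$, then $(H_0,d)$ is a yes-instance.

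*Proof.* Let $D$ dominate $H_0$. On each path $u,a,b,c,v$, add $c$ if $u\in D$ and $v\notin D$. Add $a$ in the symmetric case, and add $b$ otherwise. The result is independent and dominates $H$.

Conversely, let $D$ dominate $H$. It contains an internal vertex of each path. Form $D_0$ from $D\cap V(H_0)$ by adding one endpoint of each path that has at least two internal vertices in $D$. Then $|D_0|\le|D|-\eta$.

Suppose an original vertex $u\notin D$ is dominated by $a\in D$ on the path $u,a,b,c,v$. If $b$ or $c$ is in $D$, then $D_0$ contains $u$ or $v$. Otherwise $v\in D$, because $c$ is dominated. Thus $D_0$ dominates $H_0$. ∎

### 5.2 Selecting an edge by a scan

Call the original vertices and the middle vertices $b$ *sources*. Call the other vertices of $H$ *sinks*.

Scan the path decomposition of $H_0$. At each bag, first list its new vertices. Colour them from $\{1,\dots,p+1\}$ so that the vertices of the bag have distinct colours. Then, for each edge in the bag that has not been handled, list its subdivision vertices in the order $b,a,c$, and give $b$ colour $q$. The resulting order $v_1,\dots,v_\ell$ of $V(H)$ has the following property.

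> **(P)** Every edge of $H$ joins a source $u$ to a later sink $v$, and $u$ is the last source of its colour before $v$.

Indeed, if $u$ is original, each original vertex listed between $u$ and $v$ shares a bag with $u$. If $u$ is a middle vertex, no source is listed between them.

For each $i$, create a *layer* $K_i$ of four vertices. Each has a type consisting of an *entry* and an *exit*. Three new vertices have types $00$, $11$ and $22$. The fourth is $v_i$, of type $01$ if it is a source and $12$ if it is a sink. In $K_1$ keep only vertices with entry $0$, and in $K_\ell$ keep only vertices with exit $2$. No $v_i$ is lost, since $v_1$ is a source and $v_\ell$ is a sink.

Each layer vertex *allows* a set of colours.

- A source allows only its own colour.
- A sink allows the colours of its two neighbours in $H$.
- If $v_i$ is a source, the type-$11$ vertex of $K_i$ allows all colours except that of $v_i$.
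- All other vertices allow every colour.

A *valid sequence* chooses one vertex per layer, so that each exit equals the next entry and some colour is allowed by all chosen vertices.

**Lemma 8.** The intersections of valid sequences with $V(H)$ are exactly the edges of $H$.

*Proof.* A sequence with matching entries and exits contains exactly one source $u$ and one later sink $v$, with type-$11$ vertices between them. It is valid exactly when $u$ is the last source of its colour before $v$, and $v$ has a neighbour of that colour. By (P), this is equivalent to $uv\in E(H)$. ∎

### 5.3 Amplification

A *chain of length $M$* consists of disjoint triangles $\{l_h,m_h,r_h\}$ for $1\le h\le M$, with the edges $r_hl_{h+1}$. To *attach* it to a vertex $x$, add the edge $xl_1$. A *transversal* of the chain is an independent set with one vertex in each triangle. Such chains are known examples with large minimal blocking sets [7], and a related gadget encodes clauses in [8].

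**Lemma 9.** Suppose $G_0$ satisfies (1), and put $\mu=|V(G_0)|+1$. Obtain $G$ by either of these operations:

- **(A)** replace each $v\in V(H)$ by a clique of $\mu$ copies, which inherit the adjacencies of $v$;
- **(B)** attach a chain of length $\mu-1$ to each $v\in V(H)$.

Then $\operatorname{mmbs}(G)\ge\mu\theta$ if and only if $(H_0,d)$ is a yes-instance.

*Proof.* We define the *keys* of each $v\in V(G_0)$. If $v\notin V(H)$, its only key is $\{v\}$. If $v\in V(H)$, its only key in case (A) is the set of all its copies. In case (B), its keys are $\{v\}$ and the subsets $C_h=\{m_1,\dots,m_h,r_h\}$ of its chain.

Every key has size at most $\mu$. Every $v\in V(H)$ has a *large key* of size exactly $\mu$, which contains no other key.

For $B\subseteq V(G)$, let $\pi(B)$ be the set of vertices with a key contained in $B$. Call $B$ *tame* if it avoids some transversal of each chain added in (B). In case (A) every set is tame. We claim that, for tame $B$,
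$$B\text{ blocks }G\iff\pi(B)\text{ blocks }G_0.\tag{2}$$

In case (A), the members of $\mathcal M(G)$ arise from those of $\mathcal M(G_0)$ by choosing copies freely. This gives (2).

In case (B), a member of $\mathcal M(G)$ consists of some $I\in\mathcal M(G_0)$ and a transversal of each added chain. That transversal must avoid $l_1$ if the attachment vertex is in $I$. So it suffices to show that a chain has a transversal avoiding $B\cup\{l_1\}$ exactly when $B$ contains none of its sets $C_h$.

A transversal avoiding $l_1,m_1,\dots,m_h$ must contain $r_1,\dots,r_h$. This proves one direction. For the other, suppose $B$ contains no $C_h$, and take a transversal $J$ avoiding $B$. Let $h$ be least with $m_h\notin B$. Then $r_1,\dots,r_{h-1}\notin B$, and we replace the first $h$ vertices of $J$ by $r_1,\dots,r_{h-1},m_h$. If there is no such $h$, take all the vertices $r_h$. This proves (2).

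Suppose $(H_0,d)$ is a yes-instance. The complement of the independent dominating set from Lemma 7 is a minimal vertex cover $S$ of $H$ with $|S|\ge\theta$. By (1), it is a minimal blocking set of $G_0$. Let $B$ be the union of the large keys of its vertices. This set is tame, since it avoids every $l_h$. We have $\pi(B)=S$, and deleting any vertex of $B$ shrinks $\pi(B)$. By (2), $B$ is a minimal blocking set of size at least $\mu\theta$.

Conversely, let $B$ be a minimal blocking set with $|B|\ge\mu\theta$. If $B$ were not tame, its intersection with one chain would block $G$, giving $|B|<3\mu$. So $B$ is tame.

Choose a minimal blocking set $S\subseteq\pi(B)$ of $G_0$, and one key inside $B$ for each vertex of $S$. By (2), the union of these keys blocks $G$, so it equals $B$. Thus
$$\mu\theta\le|B|\le\mu|S\cap V(H)|+\mu-1,$$
and $|S\cap V(H)|\ge\theta$.

Each $v\in S\cap V(H)$ has a private member of $\mathcal M(G_0)$. By (1), $v$ therefore has an $H$-neighbour outside $S$. Hence $V(H)\setminus S$ dominates $H$ and has size at most $d+\eta$. Lemma 7 finishes the proof. ∎

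### 5.4 Linear Boolean-width

Split the symbol $1$ into symbols $1_c$, one for each colour $c$. Replace each type-$11$ vertex by *carriers*, one for each colour $c$ it allows, with entry and exit $1_c$. A source of colour $c$ now has exit $1_c$. A sink has two entries, corresponding to its two allowed colours.

Make every layer a clique. Join $x\in K_i$ to $y\in K_{i+1}$ unless the exit of $x$ is an entry of $y$. Call the graph $G_0$. Its independent sets meeting every layer correspond to valid sequences, so Lemma 8 gives (1). Apply operation (A), keeping the copies in their layer, and order the vertices layer by layer.

Consider a prefix $A=K_1\cup\dots\cup K_{i-1}\cup A_i$, where $A_i\subseteq K_i$ contains $a$ carriers. We count the sets $N(S)\setminus A$ for $S\subseteq A$. Nonexistent layers are taken to be empty.

*Case 1: $S$ meets $A_i$.* Then $N(S)\setminus A=(K_i\setminus A_i)\cup(K_{i+1}\setminus Y)$, where $Y$ consists of the vertices of $K_{i+1}$ whose entries include all exits of $S\cap A_i$. If there is only one such exit, it has at most $a+3$ possible values. If there are several, $Y$ is empty or consists of the copies of $v_{i+1}$. This gives at most $a+5$ sets.

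*Case 2: $S$ misses $A_i$ but meets $K_{i-1}$.* Then $N(S)\setminus A=(K_i\setminus A_i)\setminus Y$, where $Y\subseteq K_i\setminus A_i$ is defined in the same way from $S\cap K_{i-1}$. The set $Y$ is empty, or consists of the remaining copies of $v_i$, or is determined by one of the at most $q-a+4$ entries occurring in $K_i\setminus A_i$. This gives at most $q-a+6$ sets.

In the remaining case $N(S)\setminus A$ is empty. Altogether $\nu(A)\le q+12=p+14$, proving Theorem 3(a).

### 5.5 Storing the colour in a register

For parts (b) and (c), return to the layers of size at most four. Make each a clique, and join vertices of consecutive layers when the exit of the first differs from the entry of the second. We store the colour separately. Addressing many objects through a small separator is a standard idea in double-exponential lower bounds; see, for example, [11].

A *register* is a graph $R$ with a surjection $\omega:\mathcal M(R)\to\Omega$, where $\Omega\subseteq\Sigma^\tau$ is a set of at least $q$ words. Assign colours to the words so that every colour is used. A *test for $(j,a)$* is a vertex outside $R$ such that, for every $J\in\mathcal M(R)$, it has no neighbour in $J$ exactly when $\omega(J)_j=a$.

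For each layer vertex $x$ and each word $\sigma\in\Omega$ whose colour $x$ does not allow, attach a *guard* to $x$. This is a chain of length $M=\tau(|\Sigma|-1)$ with $r_M$ deleted. Its vertices $m_h$ are tests, one for each pair $(j,a)$ with $a\ne\sigma_j$. Let $G_0$ consist of the register, the layers and the guards.

**Lemma 10.** The graph $G_0$ satisfies (1).

*Proof.* Fix $J\in\mathcal M(R)$ and one vertex per layer, with matching entries and exits. We determine when a transversal of the guard for $(x,\sigma)$ can be added.

If $x$ is not chosen, use all the vertices $l_h$. If $x$ is chosen, the transversal must contain some $m_h$, since otherwise it is forced to contain the deleted vertex $r_M$. For each $h$, the transversal $r_1,\dots,r_{h-1},m_h,l_{h+1},\dots,l_M$ avoids $l_1$ and uses only the test $m_h$. So the guard can be completed exactly when $x$ is not chosen or $\omega(J)\ne\sigma$.

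Distinct guards are nonadjacent. All of them can therefore be completed exactly when every chosen layer vertex allows the colour of $\omega(J)$.

Since valid sequences exist, some independent set is simultaneously maximum in the register, in every layer and in every guard. Hence all maximum independent sets have this form, and their layer vertices are exactly the valid sequences. Apply Lemma 8. ∎

Obtain $G$ from $G_0$ by operation (B). The graph $G-R$ has the following path decomposition $\mathcal P$. For each $i$, traverse the chains and guards attached to $K_i$, using bags $K_i\cup\{l_h,m_h,r_h\}$ and $K_i\cup\{r_h,l_{h+1}\}$, with deleted vertices omitted. Then use the bag $K_i\cup K_{i+1}$.

All bags of $\mathcal P$ have size at most $8$. Each test lies in exactly one bag, which has size at most $7$ and contains no other test. Number the tests $1,\dots,L$ along $\mathcal P$.

### 5.6 A register for pathwidth

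To lose only an additive constant, we must store essentially one bit per separator vertex. A path stores a bit in its two alternating independent sets, but these have different sizes. We correct this with gadgets that contribute half a unit for each unused endpoint.

Put $\tau=\lceil\log q\rceil+1$ and $\Sigma=\{0,1\}$. Take $\tau$ disjoint paths, called *tracks*,
$$P_j=x_{j,0}\,x_{j,1}\cdots x_{j,2L}.$$

Let $F$ be the graph formed by the triangles $\{y_{j-1},z_j,y_j\}$ for $1\le j\le\tau$. A *cap* is a copy of the line graph of $F$. Add a left cap, and join $x_{j,0}$ to the two cap vertices that represent edges at $z_j$. Add a right cap, joined in the same way to the ends $x_{j,2L}$. The tracks and caps form $R$.

Let $J$ be independent in $R$, and suppose it omits exactly $e$ left ends. Its part in the left cap is a matching in the subgraph of $F$ induced by all the $y_j$ and the corresponding $e$ vertices $z_j$. This subgraph has a Hamiltonian path. The largest possible contribution of the cap is therefore exactly
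$$\left\lfloor(\tau+1+e)/2\right\rfloor.$$
The same holds on the right.

If $J$ omits $\delta_j\in\{0,1,2\}$ ends of $P_j$, then
$$|J\cap P_j|+\delta_j/2\le L+1.$$
For $\delta_j=0$, equality means that $J\cap P_j$ consists of all even-indexed vertices. For $\delta_j=2$, it means that $J\cap P_j$ consists of all odd-indexed vertices. For $\delta_j=1$, the inequality is strict.

Summing gives $|J|\le\tau(L+1)+\tau+1$. Equality requires every track to be all-even or all-odd, and the number of odd tracks to be congruent to $\tau+1$ modulo $2$. Every such pattern attains equality with suitable cap vertices. Let $\omega(J)_j$ be the parity chosen on track $j$. This defines a register with $|\Omega|=2^{\tau-1}\ge q$.

If test number $s$ is a test for $(j,a)$, join it to whichever of $x_{j,2s-1},x_{j,2s}$ has second index not congruent to $a$ modulo $2$. It then has the required property.

Extend $\mathcal P$ to $G$ by keeping one current vertex of each track in every bag, initially $x_{j,0}$. Repeat the bag of test $s$ while advancing the tracks from position $2s-2$ to $2s$, one edge at a time. These repeated bags contain $\tau+1$ track vertices and at most seven others. Traverse the left cap at the beginning and the right cap at the end, using the six edges of two consecutive triangles of $F$ at a time.

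All bags have size at most $\tau+8$. The width is at most $\tau+7\le\log q+9$, and the construction has polynomial size. This proves Theorem 3(b).

### 5.7 A register for rank-width

We encode a matrix across a cut of small rank, following an idea of Bergougnoux, Korhonen and Nederlof [10]. Put $\tau=\lceil\sqrt{\log q}\rceil$, $\Sigma=\mathbb F_2^\tau$ and $\Omega=\Sigma^\tau$. Then $q\le|\Omega|\le q^4$, so the construction again has polynomial size.

Let $R$ be the disjoint union of the cliques $\{(i,b):b\in\mathbb F_2^\tau\}$ for $1\le i\le\tau$. A maximum independent set chooses the rows of a $\tau\times\tau$ matrix. Let its word be the sequence of columns.

Join a test for $(j,a)$ to $(i,b)$ exactly when $b_j\ne a_i$. It has no chosen neighbour exactly when column $j$ equals $a$. With $\mathbf e_i$ denoting unit vectors, the adjacency entry is
$$b_j+a_i=\langle b,\mathbf e_j\rangle+\langle\mathbf e_i,a\rangle.$$
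So the matrix between $R$ and the rest of $G$ has rank at most $2\tau$.

List $R$ clique by clique, and then list $G-R$ by first bags in $\mathcal P$. A prefix contained in $R$ has cut rank at most $2\tau+1$. Any longer prefix has at most seven nonzero rows outside $R$, so its cut rank is at most $2\tau+7\le2\sqrt{\log q}+9$. This proves Theorem 3(c). ∎

## 6. Proof of Corollary 4

We use the standard reduction from SAT to Dominating Set. For each of the $s$ variables, create a triangle consisting of its two literals and a third vertex. For each clause, create a vertex adjacent to its literals. The formula is satisfiable exactly when this graph has a dominating set of size at most $s$.

Keeping all literals in every bag gives a path decomposition of width at most $2s$. Similarly, a primal path decomposition of width $p$ gives one of width $O(p+1)$.

**Items 1 and 2.** Theorem 3(b) turns a formula $\varphi$ on $s$ variables into an MMBS instance with a path decomposition of width $w$, where $2^w=O(s)$. This decomposition also yields an order of Boolean-width at most $w$, and a clique-width expression with $w+2$ labels (one for each vertex of the current bag and one for all forgotten vertices). Theorem 3(c) gives an instance of rank-width $\rho$ with $2^{(1/4-\varepsilon)\rho^2}=o(s)$.

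Any of the excluded algorithms would therefore solve SAT in time $2^{s/g(s)}|\varphi|^{O(1)}$, for a computable, nondecreasing, unbounded $g$.

This implies FPT = W[1] by a standard argument (see [15]). Encode $k$-Clique on $n$ vertices using $k$ blocks of $\lceil\log n\rceil$ variables. For each pair of blocks, add a clause against every pair of values that does not name an edge. The formula has polynomial size and $s=k\lceil\log n\rceil$ variables. If $g(s)\ge k$, the SAT algorithm runs in polynomial time. Otherwise $s$, and hence $n$, is bounded by a computable function of $k$.

**Item 3.** By Theorem 3(a), such an algorithm solves Dominating Set in time $(3-\varepsilon)^p n^{O(1)}$ for pathwidth $p$. Lampis [9], strengthening [8], proved that this would refute the primal pathwidth SETH.

**Item 4.** The forward implication is Theorem 3(b). For the converse, take the automaton of Lemma 5(3), of width $\lambda\le2^p$ and with at most $2\lambda$ rules per node.

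Use Boolean variables for membership in $B$, $U_x$ and $W_x$, and a binary counter at each node for the number of elements of $B$ read so far. Constraints (L1), (L2), (L4), (L5), the counter updates and the final test $|B|\ge\beta$ have CNF encodings of size polynomial in $\lambda$ and $n$. They need $O(\lambda+\log n)$ auxiliary variables per node, for the rules and the carries.

Each clause involves only two consecutive nodes, so the primal pathwidth is $O(\lambda+\log n)$. Reduce this formula to Dominating Set. The assumed algorithm takes time $2^{o(2^p+\log n)}(2^pn)^{O(1)}$, which is $2^{o(2^p)}n^{O(1)}$. ∎

Two constants remain undetermined. Under the primal pathwidth SETH, Theorems 1 and 3 place the optimal base $c$ in $c^{2^w}n^{O(1)}$ between $3^{1/512}$ and $9$ for treewidth, and between $3$ and $8$ for general Boolean-width.

## 7. Definability

**Proposition 11.** There is an $\mathrm{MSO}_2$ formula expressing, on all graphs, that $B$ is a minimal blocking set.

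*Proof.* We use a classical characterization due to Berge: an independent set $I$ is maximum exactly when every independent set $J$ disjoint from $I$ can be matched into $I$.

To see this, suppose $I$ is maximum and $J'\subseteq J$. Then $(I\setminus N(J'))\cup J'$ is independent, so $|N(J')\cap I|\ge|J'|$. Hall's theorem gives the matching. Conversely, for any independent set $K$, a matching of $K\setminus I$ into $I$ lands in $I\setminus K$. Hence $|K|\le|I|$.

The characterization quantifies only over vertex sets and edge sets. Thus “$I\in\mathcal M(G)$” is $\mathrm{MSO}_2$-definable. So is “$B$ meets every such $I$, and no proper subset of $B$ does”. ∎

MMBS therefore falls within the optimization version of Courcelle's theorem, contrary to the expectation in [1].
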